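\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\BR}{{\mathbb R}}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reduced measures under the sign condition]{Semilinear equations with measure data:\\ reduced measures under the sign condition alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semilinear equations with measure data, a symmetric Dirichlet operator and a nonlinearity satisfying the sign condition. The known existence theorem for the reduced measure also requires the nonlinearity to be integrable over order intervals. We show that this hypothesis is superfluous, for every operator, when the concentrated part of the datum is positive. For signed data and a nonlinearity $f=f(u)$ the answer depends on the dimension. For uniformly elliptic operators in the plane the reduced measure exists whenever there is a subsolution, because the good measures are those of the monotone nonlinearity $-\int_0^u|f|$. For such operators in dimension $d\ge3$, and for the fractional Laplacian, we construct a smooth odd $f$ for which the reduced measure does not exist and the method of sub- and supersolutions fails.
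\end{abstract}

\maketitle

\section{Introduction}

{\bf The problem.} Let $A$ be the generator of a transient regular symmetric Dirichlet form on $L^2(E;m)$, and suppose that $-A$ has a Green function $G$. We write $R\nu=\int_EG(\cdot,y)\,\nu(dy)$. Fix a finite, strictly positive excessive function $\rho$. Let $\MM_\rho$ be the space of Borel measures with $\int\rho\,d|\mu|<\infty$, and let $L^1_\rho=L^1(E;\rho\cdot m)\subset\MM_\rho$. Each $\mu\in\MM_\rho$ splits as $\mu_d+\mu_c$, where the diffuse part $\mu_d$ charges no set of zero capacity and the concentrated part $\mu_c$ is carried by such a set. We consider
\begin{equation}\label{eq}
-Au=f(\cdot,u)+\mu,\qquad \mu\in\MM_\rho,
\end{equation}
and refer to it as the problem $(f,\mu)$. A {\em solution} is a function $u$ such that $f(\cdot,u)\in L^1_\rho$ and $u=Rf(\cdot,u)+R\mu$ a.e. A {\em subsolution} (resp. {\em supersolution}) is a solution of $(f,\nu)$ for some $\nu\le\mu$ (resp. $\nu\ge\mu$) in $\MM_\rho$. A solution is {\em maximal} if it dominates every other solution. A measure $\mu$ is {\em good} if \eqref{eq} has a solution. We denote by $\GG(f)$ the set of good measures and by $\GG_{\le\mu}(f)$ the set of those lying below $\mu$.

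The following conditions are in force throughout.
\begin{enumerate}
\item[Car)] $f(x,y)$ is Borel in $x$ and continuous in $y$.
\item[Sig)] $f(x,y)\,y\le0$.
\item[qM)] $\sup_{|y|\le M}|f(\cdot,y)|$ is locally quasi-integrable for every $M>0$.
\end{enumerate}
The last one is recalled in Section \ref{sec2}. It is automatic if $f$ does not depend on $x$. Klimsiak \cite{K} imposes one more condition, in which $\varrho$ is a bounded auxiliary weight:
\begin{enumerate}
\item[Int)] if $\underline u\le\overline u$ are in $L^1(E;\varrho\cdot m)$ and $f(\cdot,\underline u),f(\cdot,\overline u)\in L^1_\rho$, then $\sup_{\underline u\le y\le\overline u}|f(\cdot,y)|\in L^1_\rho$.
\end{enumerate}
His main theorem \cite[Theorem 2]{K} says that Int) and $\GG_{\le\mu}(f)\neq\emptyset$ imply the following three statements.
\begin{enumerate}
\item[(R1)] $\GG_{\le\mu}(f)$ has a largest element $\mu^*$, called the {\em reduced measure}.
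\item[(R2)] For every strictly positive $\phi\in L^1_\rho$, the problem $(f\vee(-n\phi),\mu)$ has a maximal solution $u_n$, and $u_n$ decreases to a maximal solution $u^*$ of $(f,\mu^*)$.
\item[(R3)] $\mu^*=\mu_d-\mu_c^-+\nu$ with $0\le\nu\le\mu_c^+$.
\end{enumerate}
Condition Int) is close to monotonicity (Remark \ref{rem}). For the Laplacian it excludes, for instance, $f(y)=-|y|^{p-1}y\sin^2y$ with $p>1$. We ask whether (R1)--(R3) hold without it.

\medskip
{\bf Results.} Our first theorem replaces both hypotheses of \cite[Theorem 2]{K} by a single one-sided condition:
\begin{enumerate}
\item[(H)] there is $\gamma\in\MM_\rho$ such that $\gamma_c\le\mu_c$ and $\sup_{y\ge R\gamma}f^+(\cdot,y)\in L^1_\rho$.
\end{enumerate}

\begin{mainthm}\label{th1}
If {\rm(H)} holds, then {\rm(R1)--(R3)} hold, and $u^*$ is the largest subsolution of \eqref{eq}. Condition {\rm(H)} is satisfied in each of the following cases:
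\begin{enumerate}[\rm(i)]
\item $\mu_c\ge0$, with no further assumption on $f$;
\item $f(x,y)=0$ for $y\le0$, with no assumption on $\mu$;
\item {\rm Int)} holds and $\GG_{\le\mu}(f)\ne\emptyset$.
\end{enumerate}
\end{mainthm}

What remains is the case of a nonzero $\mu_c^-$. Here the primitive
\[
\Gamma(x,y)=-\int_0^yf(x,s)\,ds\ \ge0
\]
plays the main role. We say that we are in the {\em diffusion setting} if $E=D$ is a bounded domain in $\BR^d$ with $d\ge2$, $m$ is Lebesgue measure, $\rho\equiv1$, and $A=\operatorname{div}(a\nabla)$ with zero Dirichlet condition, where $a$ is symmetric, bounded, measurable and uniformly elliptic.

\begin{mainthm}\label{th2}
\begin{enumerate}[\rm(a)]
\item For every operator $A$: if $\gamma\in\MM_\rho$ and $\Gamma(\cdot,R\gamma)\in L^1(E;m)$, then $\gamma+L^1_\rho\subset\GG(f)$.
\item In the diffusion setting with $d=2$, let $f$ be independent of $x$, and put $F(y)=-\int_0^y|f(s)|\,ds$. Then
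\[
\GG(f)=\GG(F).
\]
Consequently, {\rm(R1)} and {\rm(R3)} hold whenever $\GG_{\le\mu}(f)\neq\emptyset$, the set $\GG(f)$ is closed and convex, and \eqref{eq} is solvable as soon as it has a subsolution and a supersolution.
\end{enumerate}
\end{mainthm}

In any dimension, an averaged form of Int) on the negative half-line is enough.

\begin{mainthm}\label{th3}
In the diffusion setting, let $f$ be independent of $x$. Suppose that for each $\theta\in(0,1)$ there is $C_\theta$ such that
\begin{equation}\label{av}
\max_{[-\theta t,0]}f\le C_\theta\Big(t+\frac1t\int_{-t}^0f(s)\,ds\Big),\qquad t\ge1.
\end{equation}
Then {\rm(R1)--(R3)} hold whenever $\GG_{\le\mu}(f)\neq\emptyset$.
\end{mainthm}

This covers $-|y|^{p-1}y\sin^2y$ and $-\sinh y\,\sin^2y$. The last theorem shows that the restriction $d=2$ and the omission of (R2) in Theorem \ref{th2}(b) are both necessary. It uses the following condition.
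\begin{enumerate}
\item[(G)] $E=D$ is a bounded domain in $\BR^d$, $m$ is Lebesgue measure and $\rho\equiv1$. There are $\alpha\in(0,d)$, $c_0\ge1$ and an open ball $U\Subset D$ such that $G(x,y)\le c_0|x-y|^{\alpha-d}$ on $D\times D$, $G(x,y)\ge c_0^{-1}|x-y|^{\alpha-d}$ on $U\times U$, and $G(x,\cdot)$ is continuous on $U\setminus\{x\}$ for each $x\in D$.
\end{enumerate}
It holds with $\alpha=2$ in the diffusion setting when $d\ge3$ (see \cite{LSW,GW}). It also holds for the Dirichlet fractional Laplacian $-(-\Delta)^{\alpha/2}$ with $\alpha<\min\{2,d\}$.

\begin{mainthm}\label{th4}
\begin{enumerate}[\rm(a)]
\item Assume {\rm(G)}, and let $\vartheta:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There are an odd $f\in C^\infty(\BR)$ satisfying {\rm Sig)} and $|f(y)|\le|y|^{d/(d-\alpha)}\vartheta(|y|)$, and a positive $\mu\in\MM_1$, with these properties:
\begin{itemize}
\item $0$ is a subsolution and $R\mu$ is a supersolution of \eqref{eq}, but \eqref{eq} has no solution;
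\item $\mu+h_n\in\GG(f)$ for some functions $h_n\ge0$ tending to $0$ in $L^1(D)$.
\end{itemize}
In particular, $\GG(f)$ is not closed, and $\GG_{\le-\mu}(f)$ is nonempty but has no largest element.
\item Let $A=\Delta$ in the diffusion setting, with any $d\ge2$. There is an odd $f\in C^\infty(\BR)\cap L^1(\BR)$ satisfying {\rm Sig)} such that every bounded measure is good, but for some negative measure the problem has no maximal solution.
\end{enumerate}
\end{mainthm}

The exponent in (a) cannot be lowered. If $|f(y)|\le C(1+|y|^p)$ with $1\le p<d/(d-\alpha)$, then $R|\mu|\in L^p(D)$, so (H) holds with $\gamma=\mu$.

For the Laplacian on a bounded domain, bounded measures and $f=f(u)$, this settles our question. If Int) is deleted from \cite[Theorem 2]{K}, then:
\begin{itemize}
\item for $d=1$ the whole theorem survives, since all measures are diffuse;
\item for $d=2$ statements (R1) and (R3) survive, while (R2) fails;
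\item for $d\ge3$ even (R1) fails.
\end{itemize}
We do not obtain a condition on an individual $f$ that is both necessary and sufficient for (R1)--(R3).

\medskip
{\bf Relation to earlier work.} Reduced measures were introduced by Brezis, Marcus and Ponce \cite{BMP} for the Laplacian and monotone $f$. Klimsiak \cite{K16} extended their theory to Dirichlet operators; his later paper \cite{K23}, on mollified data, also assumes monotonicity. Ponce \cite{P} treats non-monotone absorption terms for the Laplacian by the Perron method, working with the sign condition and an integrability condition of the type Int). The paper \cite{K} carries this over to the present class of operators.

The underlying method of sub- and supersolutions is due to Montenegro and Ponce \cite{MoP}, who assume that $f(\cdot,v)$ is integrable for every $v$ between the two barriers. We do not claim as new the need for some such assumption when $f$ is a general Carath\'eodory function. The point of Theorem \ref{th4}(a) is that it is needed even for a smooth absorption term that does not depend on $x$.

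Several of our tools are adaptations of known ones. The use of Kato's inequality and of the inverse maximum principle follows \cite{BMP,K16,K}. Proposition \ref{limit} is a statement about reduced limits in the sense of Marcus and Ponce \cite{MaP}, and the weight in its proof is modelled on \cite[Section 2]{K}. Lemma \ref{level} rests on De Giorgi's isoperimetric argument \cite{DG}; for $d=2$ it is a form of Talenti's level set inequality \cite{T}.

\section{Notation and facts from potential theory}\label{sec2}

The space $E$ is a locally compact separable metric space, and $m$ is a Radon measure with full support. We denote by $(\EE,D_e(\EE))$ the extended Dirichlet space, which is a Hilbert space, and by $(X,P_x)$ the associated Hunt process, with lifetime $\zeta$; see \cite{FOT}. Inequalities between functions hold $m$-a.e. unless stated otherwise, and ``q.e.'' means outside a set of zero capacity. For $c\ge0$ we put $T_cy=\max\{-c,\min\{y,c\}\}$.

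As in \cite[Section 2]{K}, $\varrho\in L^1(E;m)$ is a strictly positive bounded function such that $R\varrho$ is bounded and $R\varrho\le\rho$. After dividing by $1+\rho$ we may assume that $\varrho\in L^1_\rho$. For $\nu\in\MM_\rho$, the potential $R|\nu|$ is finite q.e. and lies in $L^1(E;\varrho\cdot m)$.

By \cite[Corollary 2.3]{K}, condition qM) is equivalent to the following: for every $M$ and q.e. $x$,
\begin{equation}\label{qM}
\int_0^t\sup_{|y|\le M}|f(X_s,y)|\,ds<\infty\quad\text{for all }t<\zeta,\quad P_x\text{-a.s.}
\end{equation}

We use the following known facts.
\begin{enumerate}
\item[(P1)] If $\nu_1,\nu_2\ge0$ and $R\nu_1\le R\nu_2$ a.e., then the inequality holds everywhere, and $\int e\,d\nu_1\le\int e\,d\nu_2$ for every excessive $e$ \cite[Lemma 4.6]{K16}.
\item[(P2)] If $\nu_n\ge0$ and $R\nu_n\le R\nu$ for a positive $\nu\in\MM_\rho$, then a subsequence of $(R\nu_n)$ converges a.e. to $R\tau$ for some positive $\tau\in\MM_\rho$. This combines the compactness of sequences of excessive functions \cite{DM} with \cite[Proposition 3.9]{GG}; see \cite[Section 4]{K}.
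\item[(P3)] {\em Inverse maximum principle.} If $R|\nu|<\infty$ a.e. and $R\nu\ge0$, then $\nu_c\ge0$ \cite[Theorem 6.1]{K16}.
\item[(P4)] {\em Kato's inequality.} For $\nu\in\MM_\rho$ we have $(R\nu)^+\le R(\mathbf1_{\{R\nu>0\}}\nu_d)+R\nu_c^+$ \cite[Section 6]{K16}.
\item[(P5)] If $|f(x,y)|\le\phi(x)$ with $\phi\in L^1_\rho$, then between any subsolution and any larger supersolution there is a greatest solution \cite[Theorem 1]{K}.
\item[(P6)] If $f$ is nonincreasing in $y$, then $\GG(f)$ is closed in $\MM_\rho$, and it contains $\gamma+L^1_\rho$ whenever $f(\cdot,R\gamma)\in L^1_\rho$ \cite[Section 6]{K}.
\end{enumerate}
In the situation of (P5), $R(\mu-\phi)$ is a subsolution and $R(\mu+\phi)$ is a supersolution. All solutions lie between them, and all subsolutions lie below the second. Hence there is a solution that dominates every subsolution.

Applying (P4) to $u$ and $-u$ and using Sig), we see that every solution of \eqref{eq} satisfies
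\begin{equation}\label{apriori}
u^++Rf^-(\cdot,u)\le R\mu^+,\qquad u^-+Rf^+(\cdot,u)\le R\mu^-.
\end{equation}

\section{Existence of the reduced measure}

We first show that a limit of approximate solutions can differ from a solution only by a concentrated measure.

\begin{proposition}\label{limit}
Let $f_n$ satisfy {\rm Car)}, {\rm Sig)} and $|f_n|\le|f|$, and let $f_n(x,\cdot)\to f(x,\cdot)$ locally uniformly for a.e. $x$. Let $|r_n|\le r\in L^1_\rho$ and $r_n\to0$ a.e. If $u_n$ solves $(f_n,\mu+r_n)$, then a subsequence of $(u_n)$ converges a.e. to a solution of $(f,\mu+\tau)$, where $\tau\in\MM_\rho$ is concentrated.
\end{proposition}

\begin{proof}
Put $\sigma=|\mu|+r$ and $h=R\sigma$. By \eqref{apriori}, $|u_n|+R|f_n(\cdot,u_n)|\le h$. By (P2), along a subsequence both $Rf_n^\pm(\cdot,u_n)$ converge a.e. Hence $u_n\to u$ a.e. for some $u$, and
\[
p_n:=f_n^+(\cdot,u_n)\to p:=f^+(\cdot,u)\quad\text{a.e.}
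\]
By Fatou's lemma and (P1), $p\in L^1_\rho$. By dominated convergence, $R(p_n\wedge p)\to Rp$ a.e. Put $d_n=(p_n-p)^+$. By (P2), $Rd_n\to R\tau_1$ a.e. for some positive $\tau_1\in\MM_\rho$, and so $Rp_n\to Rp+R\tau_1$. It suffices to show that $\tau_1$ is concentrated, since the negative parts are treated in the same way.

Let $\kappa(x)=\sup_{|y|\le h(x)}|f(x,y)|$ where $h$ is finite, and $\kappa=0$ elsewhere. Then $d_n\le\kappa$. For q.e. $x$, the positive supermartingale $h(X)$ has bounded paths $P_x$-a.s. Therefore, by \eqref{qM}, $C_t=\int_0^t\kappa(X_s)\,ds$ is finite for $t<\zeta$. Put
\[
\eta_0(x)=\mathbb E_x\int_0^\zeta e^{-C_t}\varrho(X_t)\,dt .
\]
Then $\eta_0>0$ q.e. By the Markov property and Fubini's theorem, for q.e. $x$,
\[
R(\kappa\eta_0)(x)=\mathbb E_x\int_0^\zeta(1-e^{-C_t})\varrho(X_t)\,dt=R\varrho(x)-\eta_0(x).
\]
By (P1), the function $\eta=R\varrho-R(\kappa\eta_0)$ is nonnegative everywhere, and $\kappa\eta_0\in L^1(E;m)$. Moreover $\eta=\eta_0$ q.e. Symmetry of $G$ gives
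\[
\int h\,(\varrho+\kappa\eta_0)\,dm\le2\int R\varrho\,d\sigma<\infty,
\qquad
\int\eta\,d_n\,dm=\int Rd_n\,(\varrho-\kappa\eta_0)\,dm .
\]
Let $n\to\infty$ in the last identity. The left side tends to $0$, because $d_n\to0$ and $\eta d_n\le\kappa\eta_0$. The right side tends to $\int R\tau_1\,(\varrho-\kappa\eta_0)\,dm=\int\eta\,d\tau_1$, because $Rd_n\le h$. Thus $\tau_1$ is carried by $\{\eta=0\}$, a set of zero capacity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\gamma$ be as in (H), and put $\psi=\sup_{y\ge R\gamma}f^+(\cdot,y)$.

{\bf Step 1.} We show that in Proposition \ref{limit}, with $r_n=0$,
\begin{equation}\label{defect}
-\mu_c^+\le\tau\le0 .
\end{equation}
On $\{u_n>R\gamma\}$ we have $f_n(\cdot,u_n)\le\psi$. So (P4), applied to $u_n-R\gamma$, gives $(u_n-R\gamma)^+\le R\psi+R(\mu-\gamma)^+$. Together with \eqref{apriori} this yields, in the limit,
\[
-R\mu^-\le u\le R(\psi+\gamma\vee\mu).
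\]
Since $(\gamma\vee\mu)_c=\mu_c$, fact (P3) gives $-\mu_c^-\le\mu_c+\tau\le\mu_c$. This is \eqref{defect}.

{\bf Step 2.} Choose subsolutions $v_1,v_2,\dots$ of \eqref{eq} whose supremum is the essential supremum of all subsolutions. If there are no subsolutions, omit the $v_j$ in what follows. Put
\[
\phi_n=n\varrho+\sum_{j\le n}|f(\cdot,v_j)|,\qquad f_n=T_{\phi_n}f .
\]
Then $v_1,\dots,v_n$ are subsolutions of $(f_n,\mu)$. By the remark following (P6), this problem has a solution $z_n\ge v_1\vee\dots\vee v_n$. By Proposition \ref{limit}, a subsequence of $(z_n)$ converges to a solution $u^*$ of $(f,\mu^*)$, where $\mu^*=\mu+\tau$ and $\tau$ is concentrated. By \eqref{defect}, $\mu^*$ has the form (R3) and $u^*$ is a subsolution of \eqref{eq}. It dominates every $v_j$, so it is the largest subsolution. In particular it is the maximal solution of $(f,\mu^*)$.

Let $\nu\in\GG_{\le\mu}(f)$, with solution $v$. Then $v\le u^*$, so $\nu_c\le(\mu^*)_c$ by (P3). Also $\nu_d\le\mu_d=(\mu^*)_d$. This proves (R1).

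{\bf Step 3.} The function $f^{(n)}=f\vee(-n\phi)$ has the same positive part as $f$, so Step 2 applies to it. It gives the largest subsolution $u_n$ of $(f^{(n)},\mu)$, which solves $(f^{(n)},\mu+\tau_n)$ with $\tau_n\le0$ concentrated. The approximating solutions of Step 2 are now bounded below by $R(\mu-n\phi)$, and hence so is $u_n$. By (P3), $\tau_n=0$. Thus $u_n$ is the maximal solution of $(f^{(n)},\mu)$.

We have $f\le f^{(n+1)}\le f^{(n)}$ and $|f^{(n)}|\le|f^{(n+1)}|\le|f|$. Hence $u^*$ is a subsolution of $(f^{(n+1)},\mu)$ and $u_{n+1}$ is a subsolution of $(f^{(n)},\mu)$, so $u^*\le u_{n+1}\le u_n$. By Proposition \ref{limit} and Step 1, $\lim u_n$ is a subsolution of \eqref{eq}. It therefore equals $u^*$, which proves (R2).

{\bf Step 4.} In case (i) take $\gamma=0$, and in case (ii) take $\gamma=\mu$. In both cases $\psi=0$. In case (iii), write a subsolution as $v=R\gamma$, so that $\gamma_c\le\mu_c$. Then $\psi=\sup_{-v^-\le y\le0}|f(\cdot,y)|$, which is in $L^1_\rho$ by Int).
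\end{proof}

\section{Good measures and the primitive of the nonlinearity}

If $|p|\le C\varrho$, then $\int|p|\,R|p|\,dm<\infty$. So, by \cite[Theorem 1.5.4]{FOT},
\begin{equation}\label{energy}
Rp\in D_e(\EE),\qquad \EE(Rp,w)=\int pw\,dm\quad\text{for all }w\in D_e(\EE).
\end{equation}

\begin{lemma}\label{compact}
\begin{enumerate}[\rm(i)]
\item The embedding $D_e(\EE)\subset L^1(E;\varrho\cdot m)$ is compact.
\item If $\nu\in\MM_\rho$ and $(R\nu)^+\in D_e(\EE)$, then $\nu_c\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w_j\to0$ weakly in $D_e(\EE)$. We may assume that $s_j=\operatorname{sgn}w_j$ converges weakly$^*$ in $L^\infty(E;m)$ to some $s$. Then $R((s_j-s)\varrho)\to0$ pointwise and boundedly, and hence in $D_e(\EE)$ by \eqref{energy}. Therefore $\int|w_j|\varrho\,dm=\EE(R(s_j\varrho),w_j)\to0$.

(ii) Let $e$ be the element of least energy in $\{v\in D_e(\EE):v\ge(R\nu)^+\}$. Then $\EE(e,v)\ge0$ for all $v\ge0$. By \cite[Section 2.2]{FOT}, $e=R\sigma$ for a positive measure $\sigma$ of finite energy, and such a measure is diffuse. Now apply (P3) to $\sigma-\nu$.
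\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}{\rm(a)}]
Let $\mu=\gamma+q$ with $q\in L^1_\rho$, and put $h=R\gamma$. Let $q_n=T_{n\varrho}q$, $f_n=T_{n\varrho}f$ and $\Gamma_n(x,y)=-\int_0^yf_n(x,s)\,ds$. Then $0\le\Gamma_n\le\Gamma$, and $\Gamma_n(x,\cdot)$ is $C^1$ with derivative bounded by $n\varrho(x)$. The functional
\[
J_n(w)=\frac12\EE(w,w)-\int q_nw\,dm+\int\Gamma_n(\cdot,h+w)\,dm
\]
is finite and coercive on $D_e(\EE)$. By Lemma \ref{compact}(i) it is weakly lower semicontinuous, so it has a minimizer $w_n$. The Euler equation and \eqref{energy} show that $u_n=h+w_n$ solves $(f_n,\gamma+q_n)$. By Proposition \ref{limit}, along a subsequence $u_n\to u$ a.e., where $u$ solves $(f,\mu+\tau)$ and $\tau$ is concentrated. We show that $\tau=0$.

Put $e_n=R|q_n|$ and $\xi_n=(w_n-e_n)^+$. The function $w_n-\xi_n=w_n\wedge e_n$ lies between $0$ and $w_n$. By Sig), the maximum of $\Gamma_n(x,\cdot)$ over an interval is attained at an endpoint. Hence
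\[
\Gamma_n(\cdot,h+w_n-\xi_n)\le\Gamma_n(\cdot,h+w_n)+\Gamma(\cdot,h).
\]
Also $\int q_n\xi_n\,dm\le\EE(e_n,\xi_n)$, and $\EE(v,v^+)\ge\EE(v^+,v^+)$ for every $v\in D_e(\EE)$. With $S=\int\Gamma(\cdot,h)\,dm$ we obtain
\[
0\le J_n(w_n-\xi_n)-J_n(w_n)\le-\EE(w_n-e_n,\xi_n)+\tfrac12\EE(\xi_n,\xi_n)+S\le-\tfrac12\EE(\xi_n,\xi_n)+S.
\]
So $(\xi_n)$ is bounded in $D_e(\EE)$, and its a.e. limit $(u-h-R|q|)^+$ belongs to $D_e(\EE)$. Since
\[
u-h-R|q|=R\big(f(\cdot,u)+q-|q|+\tau\big),
\]
Lemma \ref{compact}(ii) gives $\tau\le0$. The same argument applied to $-f(x,-y)$, $-\gamma$, $-q$ and $-w_n$ gives $\tau\ge0$.
\end{proof}

\section{Divergence form operators}

In this section we work in the diffusion setting, and $f$ does not depend on $x$. The next lemma says that a potential cannot pass too quickly through any range of values. As a result, integrability of $f(u)$ controls the primitive $\Gamma(u)$.

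\begin{lemma}\label{level}
Let $0\ne\nu\in\MM_1$, $u=R\nu$ and $I(x)=\int_D|x-y|^{2-d}\,|\nu|(dy)$. Then
\[
\int_D\frac{\Gamma(u)}{I}\,dx\le C\int_D|f(u)|\,dx,
\]
where $C$ depends only on $d$ and the ellipticity constants.
\end{lemma}

\begin{proof}
Extend $u$ by zero outside $D$. Note that $\inf_DI>0$. Fix $0\le k<l$ with $l-k\le\inf_DI$, and put
\[
\xi=(u-k)^+\wedge(l-k),\qquad P=\{u\ge l\},\qquad Z=\{k<u<l\}.
\]

{\bf Step 1.} We claim that $\xi\in H^1_0(D)$ and that, for $x\in D$ and $r>0$,
\begin{equation}\label{cacc}
\int_{B(x,6r)}|\nabla\xi|^2\,dy\le C(l-k)\,r^{d-2}I(x).
\end{equation}
If $d=2$, let $\eta=1$. If $d\ge3$, extend $a$ by the identity matrix outside $D$. The fundamental solution $G_0(x,y)$ of the extended operator is comparable to $|x-y|^{2-d}$ \cite{LSW}, and we let $\eta=\min\{1,r^{d-2}G_0(x,\cdot)\}$. In both cases $\eta$ is a positive continuous weak supersolution of the linear equation, with $\eta\ge c$ on $B(x,6r)$ and $\eta(y)\le Cr^{d-2}|x-y|^{2-d}$.

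Suppose first that $\nu$ has a bounded density, so that $u\in H^1_0(D)\cap L^\infty(D)$. Put $\Xi(s)=\int_0^s(t-k)^+\wedge(l-k)\,dt\ge0$. Testing the equation for $u$ with $\eta\xi$ gives
\[
\int\eta\,a\nabla\xi\cdot\nabla\xi+\int a\nabla\Xi(u)\cdot\nabla\eta=\int\eta\xi\,d\nu .
\]
The second term is nonnegative, so $\int\eta\,a\nabla\xi\cdot\nabla\xi\le(l-k)\int\eta\,d|\nu|$. For general $\nu$, mollify its restrictions to compact subsets of $D$. The potentials converge in $L^1(D)$, and the inequality passes to the limit by weak lower semicontinuity. This proves \eqref{cacc}.

{\bf Step 2.} For each density point $z$ of $P$, choose a ball $B=B(z,r)$ with $|P\cap B|=|B|/2$. We claim that
\begin{equation}\label{ball}
(l-k)|B|\le C\,I(x)\,|Z\cap B|\qquad\text{for all }x\in D\cap5B.
\end{equation}
This is clear if $|Z\cap B|\ge|B|/4$. Otherwise $\xi$ vanishes on at least a quarter of $B$. Then the $L^1$ Poincar\'e inequality and \eqref{cacc} give
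\[
(l-k)|B|\le Cr\int_{Z\cap B}|\nabla\xi|\le Cr\,|Z\cap B|^{1/2}\big((l-k)\,r^{d-2}I(x)\big)^{1/2},
\]
which is \eqref{ball}. The radii are bounded. So there is a disjoint family of these balls whose fivefold enlargements cover almost all of $P$. Summing \eqref{ball} over this family, we get
\[
(l-k)\,W(l)\le C\,|\{k<u<l\}|,\qquad\text{where }W(t)=\int_{\{u\ge t\}}\frac{dx}{I(x)} .
\]

{\bf Step 3.} The function $W$ is monotone and bounded on $(0,\infty)$. Taking Riemann sums, we find that $\int_k^lW\,dt\le C|\{k<u<l\}|$ for all $0\le k<l$. Thus, on $(0,\infty)$, the measure $W\,dt$ is at most $C$ times the image of Lebesgue measure under $u$. Consequently
\[
\int_{\{u>0\}}\frac{\Gamma(u)}I\,dx=\int_0^\infty|f(t)|\,W(t)\,dt\le C\int_{\{u>0\}}|f(u)|\,dx.
\]
The set $\{u<0\}$ is treated by passing to $-\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}{\rm(b)}]
The function $F$ is nonincreasing, and $|F|=\Gamma$. If $u$ solves $(F,\mu)$, then $u=R\gamma$ with $\gamma=\mu+F(u)$, and $\Gamma(u)\in L^1(D)$. So $\mu\in\GG(f)$ by part (a).

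Conversely, let $u$ solve $(f,\mu)$, so that $u=R\nu$ with $\nu=\mu+f(u)$. Since $d=2$, the function $I$ of Lemma \ref{level} is constant. Hence $F(u)\in L^1(D)$, and $\mu\in\GG(F)$ by (P6).

The remaining assertions are statements about the set of good measures only. They hold for $F$ by \cite[Theorems 2--4]{K}, because $F$ satisfies Int).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Theorem \ref{th1}, it is enough to verify (H). Let $u=R\nu$ be a subsolution, so that $\nu_c\le\mu_c$ and $f(u)\in L^1(D)$. If $\nu=0$, take $\gamma=0$. Otherwise put $\bar f(y)=\sup_{s\ge y}f^+(s)$. This function is continuous and nonincreasing, and it vanishes for $y\ge0$.

Fix $\theta\in(0,1)$ and a compact set $K\subset D$. Put $\nu'=\nu^+-\theta\mathbf1_K\nu^-$ and $v=R\nu'$. There are a compact set $K'\subset D$ and $M\ge1$ such that $S=\{v<-M\}\subset K'$. On $S$ we have
\[
\theta u\le R\nu^+-\theta R\nu^-\le v<-1 .
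\]
Hence, on $S$, we have $u<-1$ and $|u|\ge(1-\theta)R\nu^-\ge\frac{1-\theta}2R|\nu|$. On $K'$ we have $I\le C(1+R|\nu|)$. This is trivial for $d=2$, and for $d\ge3$ it follows from the interior lower bound for $G$ \cite{GW}. So $I\le C|u|$ on $S$, and \eqref{av} gives
\[
\bar f(v)\le\bar f(\theta u)\le C\Big(|u|+\frac{\Gamma(u)}{I}\Big)\qquad\text{on }S.
\]
Outside $S$ the function $\bar f(v)$ is bounded. By Lemma \ref{level}, $\bar f(v)\in L^1(D)$, and so $\nu'\in\GG(\bar f)$ by (P6).

As $\theta\uparrow1$ and $K\uparrow D$, the measure $\nu'$ tends to $\nu$ in $\MM_1$. Therefore $\nu\in\GG(\bar f)$, again by (P6). If $w$ solves $(\bar f,\nu)$, then $\gamma=\nu+\bar f(w)$ satisfies (H).
\end{proof}

\begin{remark}\label{rem}
In this setting Int) implies that $\bar f(y)\le C(1+|y|+f(y))$ for $y\le0$. Indeed, otherwise there are $y_j<0$ with $\bar f(y_j)\ge2^jb_j$, where $b_j=1+|y_j|+f(y_j)$. Choose disjoint sets $S_j\subset D$ of measure $2^{-j}|D|/b_j$. Then the pair $\underline u=\sum_jy_j\mathbf1_{S_j}$, $\overline u=0$ violates Int). Averaging the bound over $[-t,-\theta t]$ shows that Int) implies \eqref{av}.
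\end{remark}

\section{Failure of the theory without the integrability condition}

\subsection{A problem with no reduced measure}
Here we prove Theorem \ref{th4}(a). We build a measure on a Cantor set whose potential is almost constant on each ball of each generation. On such a plateau, a bump of the nonlinearity of relative height and width $\delta_k$ forces a solution to lose a fraction $\delta_k$ of the mass. For a typical multiple of the measure, the same bump adds only $O(\delta_k^2)$ to the integral of the nonlinear term. We arrange that $\sum\delta_k=\infty$ and $\sum\delta_k^2<\infty$.

Assume (G), and put
\[
\beta=d-\alpha,\qquad b=c_0^{-1}2^{-\beta},\qquad c_1=c_0d/\alpha,\qquad\Lambda=(c_1/b)^{1/\beta}\ge1 .
\]
By (G) and Vitali's theorem, $y\mapsto G(\cdot,y)$ is continuous from $U$ into $L^1(D)$. Hence narrow convergence of measures on a compact subset of $U$ implies convergence of their potentials in $L^1(D)$. The upper bound in (G) also gives, for $\sigma\ge0$ and $B(x,r)\subset D$,
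\begin{equation}\label{mean}
\frac1{|B(x,r)|}\int_{B(x,r)}R\sigma\,dz\le c_1r^{-\beta}\sigma(D).
\end{equation}

\begin{lemma}\label{plateau}
If $\overline B(x,\Lambda r)\subset U$, there is a probability measure $\omega$ on $\overline B(x,\Lambda r)$ such that $R\omega=br^{-\beta}$ a.e. on $B(x,r)$.
\end{lemma}

\begin{proof}
For $s\le\Lambda r$, the normalized equilibrium measure of $B(x,s)$ is carried by $\overline B(x,s)$. Its potential is a.e. equal to a constant $\ell_s$ on $B(x,s)$. By (G) and \eqref{mean}, $bs^{-\beta}\le\ell_s\le c_1s^{-\beta}$. Thus $\ell_{\Lambda r}\le br^{-\beta}\le\ell_r$. Take a suitable convex combination of the measures for $s=r$ and $s=\Lambda r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}{\rm(a)}]
{\bf Step 1. Parameters.} Let $K=2(3+c_1/b)$, and fix an integer $L\ge3K$. Split the positive integers into consecutive blocks of lengths $L_j=2^jL$, $j\ge1$. On the $j$th block put $\delta_k=1/(2L_j)$, and let $a_k$ run downwards through the values
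\[
\tfrac12-\delta_k,\quad\tfrac12-2\delta_k,\quad\dots,\quad0 .
\]
Then $3K\delta_k\le1/4$ and $\sum_k\delta_k^2<\infty$.

{\bf Step 2. The Cantor set.} At stage $k$ we have a set $X_k$ of $n_k$ points and a number $s_k>0$. The {\em cells} $Q^k_x=\overline B(x,s_k)$, $x\in X_k$, are disjoint and contained in $U$. We start with a single cell and with $t_0=1$. Given $t_k>0$, define $r_k$, $V_k$ and $H_k$ by
\[
br_k^{-\beta}=n_kt_k,\qquad V_k=|B(0,r_k)|,\qquad H_k=\frac{4\delta_k}{n_kV_k}.
\]
The ratio $H_k/t_k^{d/\beta}$ does not depend on $t_k$. So we can take $t_k>8t_{k-1}$ so large that
\begin{gather}
3\Lambda r_k\le s_k/2,\qquad 2c_0(s_k/2)^{-\beta}\le\delta_kt_k,\label{c1}\\
\|R1\|_\infty\sum_{i<k}H_i\le\delta_kt_k,\qquad H_k\le(t_k/4)^{d/\beta}\vartheta(t_k/4).\label{c2}
\end{gather}
For $x\in X_k$, let $\omega_x$ be given by Lemma \ref{plateau} with $r=r_k$. Then $R\omega_x/n_k=t_k$ a.e. on $B(x,r_k)$. Approximate $\omega_x$ narrowly by the uniform distribution on $N_k$ distinct points of $B(x,2\Lambda r_k)$, with the same $N_k$ for all $x$. These points are the {\em children} of $x$. All the children together form $X_{k+1}$, so $n_{k+1}=n_kN_k$.

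Call a positive measure {\em balanced at $x$} if it is carried by the cells of the children of $x$ and gives each of them mass $1/n_{k+1}$. If the approximation is good enough and $s_{k+1}$ is small enough, then for every $x\in X_k$:
\begin{itemize}
\item the cells of the children of $x$ are disjoint, lie in $B(x,3\Lambda r_k)$, and have total volume at most $V_k/4$;
\item every $\nu$ balanced at $x$ satisfies
\begin{equation}\label{bal}
\int_{B(x,r_k)}|R\nu-t_k|\,dz\le\delta_kt_kV_k .
\end{equation}
\end{itemize}
This completes the induction. Let $C_k$ be the union of the cells of stage $k$, so that $|C_{k+1}|\le|C_k|/4$. Let $\mu_0$ be the probability measure that gives mass $1/n_k$ to every cell of stage $k$. Its restriction to $Q^k_x$ is balanced at $x$.

{\bf Step 3. The nonlinearity.} Put $J_k(c)=\{y:|y-(1-a_k)t_k|\le c\,\delta_kt_k\}$. The intervals $J_k(3K)\subset[t_k/4,2t_k]$ are disjoint. Choose smooth functions $g_k$ with
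\[
H_k\mathbf1_{J_k(K)}\le g_k\le H_k\mathbf1_{J_k(2K)},
\]
and put $\tilde g_k=H_k\mathbf1_{J_k(3K)}$. Let $g=\sum_kg_k$ and $f(y)=g(-y)-g(y)$. Then $f$ is smooth and odd, and it satisfies Sig). The growth bound follows from \eqref{c2}.

{\bf Step 4. No $\lambda\mu_0$ with $1/2<\lambda\le1$ is good.} Suppose that $u$ solves $(f,\lambda\mu_0)$. By \eqref{apriori} and (P1), $u\ge0$ and $\int g(u)\,dz\le\lambda$. Thus
\[
u=R\mu_0-R\sigma,\qquad\text{where }\sigma=(1-\lambda)\mu_0+g(u)\,dz\ge0,\quad\sigma(D)\le1 .
\]
We claim that
\begin{equation}\label{claim}
\sigma(Q^{k+1}_y)\ge\frac{a_k}{n_{k+1}}\ \text{ for all }y\in X_{k+1}
\quad\Longrightarrow\quad
\sigma(Q^k_x)\ge\frac{a_k+\delta_k}{n_k}\ \text{ for all }x\in X_k .
\end{equation}
Assume the hypothesis of \eqref{claim}, and suppose that the conclusion fails at $x$. Write $Q=Q^k_x$ and $B=B(x,r_k)$. The hypothesis lets us decompose
\[
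\mathbf1_Q\sigma=a_k\nu+\sigma',\qquad\nu\text{ balanced at }x,\quad\sigma'\ge0 .
\]
Since the conclusion fails, $\sigma'(D)<\delta_k/n_k$. We have
\[
u-(1-a_k)t_k=\big(R(\mathbf1_Q\mu_0)-t_k\big)-a_k(R\nu-t_k)-R\sigma'+R\big(\mathbf1_{D\setminus Q}(\mu_0-\sigma)\big).
\]
Take mean absolute values over $B$. The first two terms contribute at most $\delta_kt_k$ each, by \eqref{bal}. The third contributes at most $(c_1/b)\delta_kt_k$, by \eqref{mean}. The last contributes at most $\delta_kt_k$, by \eqref{c1}. The total is at most $K\delta_kt_k/2$.

By Chebyshev's inequality, $u\in J_k(K)$ on at least half of $B$. So $g(u)=H_k$ on a subset of $B$ of volume at least $V_k/4$ that avoids the cells of the children of $x$. On this subset $\sigma'=\sigma$. Hence $\sigma'(D)\ge H_kV_k/4=\delta_k/n_k$, a contradiction. This proves \eqref{claim}.

At the last index of a block, $a_k=0$, so the hypothesis of \eqref{claim} holds trivially. Inside a block, $a_k=a_{k+1}+\delta_{k+1}$. By downward induction, $\sigma(C_k)\ge1/2$ at the first index $k$ of every block. Therefore $\int_{C_k}g(u)\,dz\ge\lambda-1/2>0$ for infinitely many $k$. This is impossible, since $g(u)\in L^1(D)$ and $|C_k|\to0$.

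{\bf Step 5. Choice of $\lambda$.} Fix $M>3\Lambda$ with $(c_0/b)(M-3\Lambda)^{-\beta}\le1/8$. Let $z$ lie outside all the balls $B(x,Mr_k)$, $x\in X_k$. Recall that $\mathbf1_{Q^k_x}\mu_0$ is carried by $B(x,3\Lambda r_k)$. By \eqref{c1}, the cells of stage $k$ that do not contain $z$ contribute less than $t_k/8$ to $R\mu_0(z)$ in total. At most one cell contains $z$, and it contributes at most $t_k/8$ by the choice of $M$. Hence
\[
|\{R\mu_0\ge t_k/4\}|\le M^dn_kV_k .
\]
The integral $\int_{1/2}^1\tilde g_k(\lambda y)\,d\lambda$ vanishes for $y<t_k/4$. For $y\ge t_k/4$ it is at most $\|\tilde g_k\|_{L^1(\BR)}/y\le24K\delta_kH_k$. Therefore
\[
\int_{1/2}^1\int_D\sum_k\tilde g_k(\lambda R\mu_0)\,dz\,d\lambda\le96KM^d\sum_k\delta_k^2<\infty .
\]
Fix $\lambda\in(1/2,1)$ for which the inner integral is finite, and put $\mu=\lambda\mu_0$. Then $f(R\mu)\in L^1(D)$, so $R\mu$ is a supersolution. The function $0$ is a subsolution. By Step 4 there is no solution.

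{\bf Step 6. Good measures near $\mu$.} By (P5) there is a solution $z_n$ of $(-\sum_{k<n}g_k,\mu)$, and $z_n\ge0$ by \eqref{apriori}. By \eqref{c2}, $0\le R\mu-z_n\le\delta_kt_k$ for every $k\ge n$. Hence
\[
0\le h_n:=\sum_{k\ge n}g_k(z_n)\le\sum_{k\ge n}\tilde g_k(R\mu)\to0\quad\text{in }L^1(D).
\]
The function $z_n$ solves $(f,\mu+h_n)$.

Since $f$ is odd, $-\mu-h_n\in\GG_{\le-\mu}(f)$ for all $n$. A largest element of this set would have to be $-\mu$, which is not good.
\end{proof}

\subsection{A good measure with no maximal solution}

\begin{proof}[Proof of Theorem \ref{th4}{\rm(b)}]
Fix an open ball $U\Subset D$. Since $d\ge2$, points have zero capacity. So every probability measure on $U$ is a narrow limit of bounded probability densities, each vanishing outside an open subset of $U$ of arbitrarily small capacity. As before, the potentials then converge in $L^1(D)$. Note also that $\|R\mathbf1_S\|_\infty\to0$ as $|S|\to0$.

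We choose inductively bounded probability densities $p_k$ vanishing outside open sets $O_k\subset U$. We require the equilibrium potential $e_k$ of $O_k$ to satisfy $\|e_k\|_{L^1}\le k^{-2}$. Given $p_k$, put $H_k=1+\|p_k\|_\infty$ and $w_k=2^{-k-3}/H_k$. With $\varepsilon_0=1$, take $0<\varepsilon_k\le\varepsilon_{k-1}/2$ so small that
\[
|S|\le2\varepsilon_k/w_k\quad\Longrightarrow\quad H_k\|R\mathbf1_S\|_\infty\le w_k .
\]
Then choose $p_{k+1}$ with $\|Rp_{k+1}-Rp_k\|_{L^1}\le\varepsilon_k$. Let $\mu$ be a narrow limit point of $(p_k)$. It is a probability measure on $\overline U$, and $\|R\mu-Rp_k\|_{L^1}\le2\varepsilon_k$.

Let $g$ be a smooth function that vanishes outside the intervals $[k-3w_k,k+3w_k]$. On the $k$th interval let $0\le g\le H_k$, with $g=H_k$ on $[k-2w_k,k+2w_k]$. Then $g\in L^1(\BR)$. Put $f(y)=g(-y)-g(y)$. Both $f$ and $-g$ satisfy Sig) and have bounded primitives. By Theorem \ref{th2}(a), every bounded measure is good for each of them. By \eqref{apriori}, the problems $(f,\mu)$ and $(-g,\mu)$ have the same solutions, and these are nonnegative.

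Fix $k$. The set $S_k=\{|R\mu-Rp_k|>w_k\}$ has measure at most $2\varepsilon_k/w_k$. Put $\sigma_k=p_k\mathbf1_{D\setminus S_k}$ and
\[
\overline u_k=R\mu-R\sigma_k+ke_k=(R\mu-Rp_k)+R(p_k\mathbf1_{S_k})+ke_k .
\]
On $\{\sigma_k>0\}$ we have $|\overline u_k-k|\le2w_k$. Hence $g(\overline u_k)\ge\sigma_k$ in $D$. Moreover
\[
\|\overline u_k\|_{L^1}\le2\varepsilon_k+w_k|D|+1/k\to0\quad\text{as }k\to\infty.
\]

Let $v$ solve $(-g,\mu-\sigma_k)$. Then $v\le R\mu-R\sigma_k\le\overline u_k$. Put
\[
f_n(x,y)=-\min\{g(y),\,n+\sigma_k(x)+g(v(x))\}.
\]
For the problem $(f_n,\mu)$, the function $v$ is a subsolution and $\overline u_k$ is a supersolution. By (P5) there is a solution between them. By Proposition \ref{limit}, there is a solution $z_k$ of $(-g,\mu+\tau)$ with $v\le z_k\le\overline u_k$ and $\tau$ concentrated. Both $v$ and $\overline u_k$ are potentials of measures with concentrated part $\mu_c$. So $\tau=0$ by (P3).

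Thus $(f,\mu)$ has solutions $z_k\ge0$ that tend to $0$ in $L^1(D)$. A solution lying below all of them would vanish, which would force $\mu=0$. Since $f$ is odd, it follows that $(f,-\mu)$ has no maximal solution.
\end{proof}

\end{document}
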